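\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Exa}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sk}{\mathbf{k}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ea}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Cent}{\mathrm{Cent}}

\begin{document}
\title{Fibrations with prescribed groups of liftable automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study, in arbitrary dimension, the automorphisms of the base of a fibration
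that lift to the total space. For projective fibrations we prove a Mordell--Weil
theorem for liftable translations and a Mordell theorem for isomorphic fibres.
We then show that both fail for compact complex manifolds. Over any complex
torus there is a smooth family whose liftable translations are exactly those
killed by a power of a given integer. Moreover, every finitely generated
subgroup of $\PGL_n(\C)$ is the full group of liftable automorphisms of a smooth
family over $\PP^{n-1}$, and its orbits are the isomorphism classes of the fibres.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $f:X\to Y$ be a morphism of projective varieties or of compact complex
manifolds. Following Gu \cite{Gu}, we consider the equivariant automorphism group
$$\ea(X/Y):=\{(\tau,\sigma)\in\Aut(X)\times\Aut(Y)\mid f\circ\tau=\sigma\circ f\}$$
and its image $\B(X/Y)\subseteq\Aut(Y)$, the group of \emph{liftable}
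automorphisms. They fit into the exact sequence
\begin{equation}\label{ext}
1\to\Aut_Y(X)\to\ea(X/Y)\to\B(X/Y)\to1.
\end{equation}
When $Y$ is an Abelian variety or a complex torus, we write $\T(X/Y)$ for the
subgroup of translations in $\B(X/Y)$.

For surfaces these groups have been studied in connection with the Jordan
property. Prokhorov and Shramov proved that the automorphism group of a compact
complex surface is Jordan \cite{PS1}, and that $\B$ is finite for the
pluricanonical fibration in Kodaira dimension one \cite[Prop.~1.2]{PS2}.
Gu \cite{Gu} classified, in every characteristic, the relatively minimal surface
fibrations with smooth general fibre of positive genus and infinite $\B$. All of
them come from quotients of products. In higher dimension new phenomena appear,
because a discrete automorphism group of the fibre can act on a subvariety
through a non-discrete group. This is the mechanism behind the non-finitely
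generated automorphism groups of Lesieutre \cite{Les} and Dinh--Oguiso \cite{DO};
see also \cite{DOYZ}.

The purpose of this paper is to find restrictions on $\B(X/Y)$ that hold with no
hypothesis on the dimension or the minimality of the fibres, and to decide
whether they extend to compact complex manifolds. In the projective case there
are two restrictions, both of arithmetic origin.

\begin{Thm}[Theorems~\ref{Thm:MW} and \ref{Thm:Mordell}]\label{Thm:A}
\leavevmode
\begin{enumerate}
\item Let $f:X\to A$ be a morphism from a projective variety to an Abelian
variety over an algebraically closed field. Then $\T(X/A)$ is an extension of a
finitely generated group by an Abelian subvariety.
\item Let $f:X\to C$ be a non-isotrivial smooth projective family over a complex
algebraic curve, infinitely many fibres of which are isomorphic to each other.
Then there is a dominant rational map $\mu$ from $C$ to a curve of genus at most
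one such that $X_b\simeq X_{b'}$ for general $b,b'$ with $\mu(b)=\mu(b')$.
\end{enumerate}
\end{Thm}

By (1), if only countably many translations lift, then only finitely many torsion
translations lift. For compact complex manifolds such a bound would control the
action on the base in (\ref{ext}), as the finiteness theorem of Prokhorov and
Shramov does for surfaces. Our main result shows that there is no such bound.

\begin{Thm}[\S~\ref{Sub:tori}]\label{Thm:B}
Let $A=\C^g/\Delta$ be a complex torus with $g\ge1$, let $R\subset\C$ be a
finitely generated subring, and let $M\subset\C^g$ be a finitely generated
$R$-submodule. There is a family $f:X\to A$ of compact complex manifolds with
$$\T(X/A)=\{a\in A\mid X_a\simeq X_0\}=(M+\Delta)/\Delta.$$
\end{Thm}

Taking $R=\Z[1/N]$ and $M=R\Delta$, we obtain the following.

\begin{Cor}\label{Cor:torsion}
For every elliptic curve $E$ and every $N\ge2$, there is a family $X\to E$ of
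compact complex manifolds such that a translation of $E$ lifts to $X$ if and only
if it is killed by a power of $N$.
\end{Cor}

The same construction realizes all finitely generated linear groups, together
with their orbit equivalence relations.

\begin{Thm}[\S~\ref{Sub:linear}]\label{Thm:C}
Let $Y$ be a complex projective manifold and let $G\subseteq\Aut(Y)$ be a
finitely generated group preserving the isomorphism class of an ample line
bundle. There is a family $f:X\to Y$ of compact complex manifolds such that
$\B(X/Y)=G$, and $X_y\simeq X_{y'}$ if and only if $y'\in G\cdot y$.
\end{Thm}

It also shows that Theorem~\ref{Thm:A}(2) fails for non-projective families over
every curve of genus at least two.

\begin{Thm}[\S~\ref{Sub:curves}]\label{Thm:D}
Let $C$ be a compact Riemann surface of genus at least two. There is a family
$f:X\to C$ of compact complex manifolds such that
\begin{enumerate}
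\item infinitely many fibres are isomorphic to each other;
\item every irreducible algebraic curve in $C\times C$ other than the diagonal
contains only countably many points $(b,b')$ with $X_b\simeq X_{b'}$.
\end{enumerate}
\end{Thm}

We do not settle the question that motivates this work, namely whether the
automorphism group of every compact complex manifold is Jordan
(cf.~\cite{Pop,PS1}). The lifts of torsion translations that we construct have
infinite order. Thus Corollary~\ref{Cor:torsion} disproves the boundedness of the
finite subgroups of a countable group $\B(X/E)$, but it does not produce large
finite subgroups of $\Aut(X)$.

Our construction combines two known ideas. One is Lesieutre's: a group acting on
a subvariety makes the blow-ups at the points of an orbit isomorphic. The other
is the use of Schottky threefolds \cite{Nori,Lar}, in the form of Guillot's
equivariant compactifications of $\Gamma\backslash\PGL_2(\C)$ \cite{Gui}. On such
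a threefold the free group $\Gamma$ is at once the fundamental group and the
stabilizer of a point. Hence the monodromy of a flat bundle, which may be chosen
freely, is induced on one fibre by automorphisms of the total space. We make this
precise in \S~\ref{Sec:realization}, after proving Theorem~\ref{Thm:A} in
\S~\ref{Sec:projective}. The other theorems are deduced in \S~\ref{Sec:large}.

\medskip
\begin{center}{\bf Conventions}\end{center}
\begin{itemize}
\item Complex manifolds are connected, and varieties are integral.
\item A \emph{family} is a proper holomorphic submersion with connected fibres.
Its fibre over $y$ is $X_y$. A family over an algebraic curve is
\emph{isotrivial} if all but finitely many fibres are isomorphic.
\item $\PP(V)$ is the space of lines in $V$.
\item $\equiv$ denotes numerical equivalence, and $\mathcal H^s$ denotes
$s$-dimensional Hausdorff measure.
\item $D$ is a fixed compact Riemann surface of genus two.
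\end{itemize}

\section{Preliminaries}
\subsection{Schottky groups}
We use the following classical facts (cf.~\cite{Bers,Mas}). A Schottky group
$\Gamma\subset\PGL_2(\C)$ of rank $r\ge2$ is free, discrete and Zariski dense.
Its limit set $\Lambda(\Gamma)\subset\PP^1$ is a Cantor set, equivariantly
identified with the set of infinite reduced words in the generators. The
complement $O(\Gamma)$ is connected and dense, and every orbit in $O(\Gamma)$
accumulates at every point of $\Lambda(\Gamma)$. The group $\Gamma$ acts freely,
properly and cocompactly on $\mathbb H^3\cup O(\Gamma)$, and
$\Gamma\backslash O(\Gamma)$ is a compact Riemann surface of genus $r$. By
Koebe's theorem, every compact Riemann surface of genus $r$ arises in this way.

\begin{Lem}\label{Lem:Schottky}
For every $r\ge3$ there is a Schottky group of rank $r$ which is its own
normalizer in $\PGL_2(\C)$ and whose limit set has Hausdorff dimension less than
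one.
\end{Lem}
\begin{proof}
Pair $2r$ round discs with fixed distinct centres and very small equal radii.
Each generator, and each inverse of a generator, then has derivative less than
$1/(4r)$ on the $2r-1$ discs that it maps into its target disc. So for every $n$
the limit set is covered by $2r(2r-1)^n$ sets of diameter $O((4r)^{-n})$, and its
dimension is less than one. This persists under small changes of the generators.

The space of marked Schottky groups up to conjugacy is covered by Teichm\"uller
space, so its map to the moduli space of curves of genus $r$ is open. As $r\ge3$,
we can therefore arrange that $\Gamma\backslash O(\Gamma)$ has no non-trivial
automorphism. An element of the normalizer then preserves every $\Gamma$-orbit in
$O(\Gamma)$. It agrees with some element of $\Gamma$ at uncountably many points,
so it lies in $\Gamma$.
\end{proof}

Identify $\PP^3$ with the projective space of $2\times2$ matrices, and put
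$$\Omega(\Gamma):=\PP^3\setminus\{[m]\mid \mathrm{rank}(m)=1,\ \mathrm{Im}(m)\in\Lambda(\Gamma)\}.$$
The removed set is $\Lambda(\Gamma)\times\PP^1$ inside the quadric $\det=0$. The
domain $\Omega(\Gamma)$ is stable under left multiplication by $\Gamma$ and under
right multiplication by all of $\PGL_2(\C)$.

\begin{Lem}[cf.~\cite{Gui}]\label{Lem:compact}
The left action of $\Gamma$ on $\Omega(\Gamma)$ is free, proper and cocompact.
\end{Lem}
\begin{proof}
View the closed ball $\mathbb H^3\cup\PP^1$ as the space of non-zero positive
semi-definite Hermitian matrices up to scaling. The map $[m]\mapsto[mm^*]$ from
$\PP^3$ to this ball is continuous and equivariant, and $\Omega(\Gamma)$ is the
preimage of $\mathbb H^3\cup O(\Gamma)$. So $\Omega(\Gamma)$ maps properly and
equivariantly to a space on which the action is free, proper and cocompact.
\end{proof}

\subsection{Extension of automorphisms}
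We recall two theorems of Shiffman \cite{Shi}. Let $L$ be a closed subset of a
complex manifold $Q$ of dimension $n$. If $\mathcal H^{2n-2}(L)=0$, then
holomorphic functions on $Q\setminus L$ extend to $Q$. If
$\mathcal H^{2j-1}(L)=0$, then the closure of a purely $j$-dimensional analytic
subset of $Q\setminus L$ is analytic in $Q$. Results of this kind were applied to
Schottky manifolds in \cite{Lar}.

\begin{Lem}\label{Lem:extension}
Let $Q$ be a product of projective spaces, of dimension $n\ge3$. Let $L\subset Q$
be closed with $\mathcal H^{2n-3}(L)=0$, and put $U:=Q\setminus L$. Then
\begin{enumerate}
\item $U$ is connected and simply connected;
\item every meromorphic function on $U$ is rational;
\item every automorphism of $U$ extends to an automorphism of $Q$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Since $\mathcal H^{2n-2}(L)=0$, a general small perturbation of a smooth arc
or disc in $Q$ misses $L$.

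(2) Let $\varphi$ be meromorphic on $U$. The closure of its polar set is
analytic, hence algebraic, and so is the closure of each component of the polar
set. In particular there are only finitely many components. We can thus choose a
non-zero section $s$ of an ample line bundle on $Q$ such that $s\varphi$ is
holomorphic on $U$. Then $s\varphi$ extends to $Q$, and $\varphi$ is rational.

(3) By (2), an automorphism $\Phi$ of $U$ is a birational map of $Q$. Every
divisor meets $U$, so $\Phi$ is an isomorphism in codimension one. It therefore
acts on $\mathrm{Pic}(Q)$ and preserves the effective cone. The interior of this
cone is the ample cone. So $\Phi$ identifies the section rings of two ample line
bundles, and it is an automorphism.
\end{proof}

\subsection{Marking a submanifold}
Blow-ups along centres of large codimension create no new automorphisms
(compare \cite{BC}). We need a version of this principle without the K\"ahler
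hypothesis. Let $P$ be a compact complex manifold of dimension $d$, and fix a
point $o\in D^{d+2}$. For a non-empty closed submanifold $Z\subseteq P$, put
$$P\langle Z\rangle:=\mathrm{Bl}_{Z\times\{o\}}(P\times D^{d+2}).$$

\begin{Lem}\label{Lem:marking}
Suppose that every holomorphic map $P\to D$ is constant. Then
$P\langle Z\rangle\simeq P\langle Z'\rangle$ if and only if some automorphism of
$P$ maps $Z$ onto $Z'$.
\end{Lem}
\begin{proof}
The `if' part is clear. For the converse, we first show that every holomorphic
map $h:\PP^{d+1}\to P$ is constant. For dimension reasons $h$ contracts an
irreducible curve $\Theta$. Fix $x\in\Theta$. If $u$ is a projective
transformation close to the identity, then $h(u\Theta)$ lies in a coordinate
ball, so it is a point. The curves $u\Theta$ with $u$ close to the identity and
$u(x)=x$ cover a non-empty open set, on which $h=h(x)$. So $h$ is constant.

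Maps $\PP^{d+1}\to D$ are constant as well. Hence the image of a non-constant map
$\PP^{d+1}\to P\langle Z\rangle$ lies in a fibre of the blow-down. The
non-trivial fibres are projective spaces of dimension at least $d+1$. Thus two
distinct points lie in the same fibre if and only if they lie on the image of
such a map.

It follows that an isomorphism $P\langle Z\rangle\to P\langle Z'\rangle$ descends
to a homeomorphism of $P\times D^{d+2}$ taking $Z\times\{o\}$ onto
$Z'\times\{o\}$. By Riemann's extension theorem it is biholomorphic. Its second
component is constant on $P\times\{o\}$, hence equal to $o$ there, and the same
holds for its inverse. So it restricts to the required automorphism of $P$.
\end{proof}

\section{Projective fibrations}\label{Sec:projective}
Both results of this section rest on one observation. The numerical classes of
line bundles on a projective variety can all be defined over a single finitely
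generated field.

\subsection{Liftable translations}
\begin{Thm}\label{Thm:MW}
Let $f:X\to A$ be a morphism from a projective variety to an Abelian variety over
an algebraically closed field $\sk$. There is an Abelian subvariety
$A_0\subseteq A$ such that $A_0(\sk)\subseteq\T(X/A)$ and $\T(X/A)/A_0(\sk)$ is
finitely generated.
\end{Thm}
\begin{proof}
Let $H$ be ample on $X$. Choose a finitely generated field $K\subseteq\sk$ over
which $X$, $A$, $f$ and $H$ are defined, together with line bundles generating
$\mathrm{Pic}(X)$ modulo numerical equivalence. Let
$\mathbf E\subseteq\mathbf{Aut}_{X_K}\times A_K$ be the closed subgroup scheme of
pairs $(\tau,a)$ with $f\circ\tau=f+a$. Then $\T(X/A)$ is the image of
$\mathbf E(\sk)$ in $A(\sk)$.

Numerically trivial line bundles form an open and closed subgroup scheme of the
Picard scheme \cite[\S~9.6]{Kle}. So for a line bundle $L$ on $X_K$, the
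condition $\tau^*H\equiv L$ defines an open and closed $K$-subscheme
$\mathbf E_L\subseteq\mathbf E$. By the choice of $K$, these subschemes cover
$\mathbf E$. The subgroup scheme $\mathbf N:=\mathbf E_H$ is of finite type,
because the graphs of its elements have a fixed Hilbert polynomial. Every
non-empty $\mathbf E_L$ is an $\mathbf N$-torsor over $K$.

Let $\mathbf N'\subseteq A_K$ be the image of $\mathbf N$ and put
$A':=A_K/\mathbf N'$. The morphism $\mathbf E_L\to A'$ is $\mathbf N$-invariant,
so it factors through $\mathrm{Spec}(K)$. We obtain an exact sequence
$$0\to\mathbf N'(\sk)\to\T(X/A)\to A'(K).$$
The rational points of an Abelian variety over a finitely generated field form a
finitely generated group \cite[Ch.~6]{Lang}. It remains to take for $A_0$ the
reduced identity component of $\mathbf N'_{\sk}$.
\end{proof}

\subsection{Isomorphic fibres}
\begin{Thm}\label{Thm:Mordell}
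Let $f:X\to C$ be a non-isotrivial smooth projective family over a smooth complex
algebraic curve. There are a dense Zariski open subset $U\subseteq C$ and a
dominant morphism $\mu:U\to C'$ to a curve with the following properties.
\begin{enumerate}
\item If $\mu(b)=\mu(b')$, then $X_b\simeq X_{b'}$.
\item For every projective manifold $F$ there is a finitely generated field of
definition $K\subset\C$ for $\mu$ such that $\mu(b)\in C'(K)$ for all $b\in U$
with $X_b\simeq F$.
\end{enumerate}
In particular, if infinitely many fibres are isomorphic to each other, then $C'$
has geometric genus at most one.
\end{Thm}
\begin{proof}
Let $H$ be $f$-ample. Write $b\sim b'$ if there is an isomorphism
$\varphi:X_b\to X_{b'}$ with $\varphi^*H_{b'}\equiv H_b$. The graphs of such
isomorphisms have a fixed Hilbert polynomial, so they form a scheme of finite
type over $C\times C$. Hence $\sim$ is a constructible equivalence relation. An
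infinite class would be cofinite, which is excluded since $f$ is not isotrivial.
So all classes are finite.

Over a suitable dense open subset $U\subseteq C$, the graph of $\sim$ is
therefore a closed subvariety of $U\times C$ that is finite \'etale over $U$, say
of degree $e$. It defines a morphism $\mu:U\to\mathrm{Sym}^eC$ which sends a
point to its class. Let $C'$ be the closure of the image. For $b,b'\in U$ we have
$\mu(b)=\mu(b')$ if and only if $b\sim b'$. This proves (1), and shows that $C'$
is a curve.

Choose a finitely generated field $K$ over which $f$, $H$, $U$, $\mu$ and $F$ are
defined, together with line bundles generating $\mathrm{NS}(F)$. Let
$\varphi:F\to X_b$ be an isomorphism with $b\in U$. Then $\varphi^*H_b\equiv L$
for some line bundle $L$ defined over $K$. Conjugating by $\alpha\in\Aut(\C/K)$
gives an isomorphism $\varphi^\alpha:F\to X_{\alpha(b)}$ with
$(\varphi^{\alpha})^*H_{\alpha(b)}\equiv L$. Hence $\alpha(b)\sim b$. So $\mu(b)$
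is fixed by $\Aut(\C/K)$, which proves (2).

Finally, by Faltings' theorem \cite[Ch.~VI]{FW}, a curve of geometric genus at
least two has only finitely many points over a finitely generated field of
characteristic zero. Since $\mu$ has finite fibres, the last assertion follows.
\end{proof}

\begin{Exa}
Non-isotrivial projective families with infinitely many isomorphic fibres do
exist. Let $E$ be an elliptic curve, let $S$ be the blow-up of $E\times E$ at the
origin, and let $C\simeq\PP^1$ be the exceptional curve. Put
$X_b:=\mathrm{Bl}_bS$ for $b\in C$. The action of $\GL_2(\Z)$ shows that the
fibres over $\PP^1(\Q)$ are all isomorphic. Any isomorphism of fibres descends to
a group automorphism of $E\times E$, so each isomorphism class is countable.
\end{Exa}

\section{Linear groups as isotropy groups}\label{Sec:realization}
\subsection{The construction}
Let $V$ be a complex vector space of dimension at least five. Let
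$\Sigma_1,\dots,\Sigma_s\subseteq\PGL(V)$ be finitely generated subgroups such
that $\Sigma_i$ centralizes $\Sigma_j$ for $i\neq j$. Let $\Sigma$ be the group
they generate, and let $\Cent(\Sigma)$ be its centralizer in $\PGL(V)$.

Choose Schottky groups $\Gamma_1,\dots,\Gamma_s$ as in Lemma~\ref{Lem:Schottky},
of large and pairwise distinct ranks, together with surjections
$\Gamma_i\to\Sigma_i$. Put
$$\Gamma:=\Gamma_1\times\dots\times\Gamma_s,\qquad
\Omega:=\Omega(\Gamma_1)\times\dots\times\Omega(\Gamma_s),$$
and let $\rho:\Gamma\to\Sigma$ be the resulting surjection. The group $\Gamma$
acts on $\Omega\times\PP(V)$ by $\gamma\cdot(m,v)=(\gamma m,\rho(\gamma)v)$. By
Lemma~\ref{Lem:compact}, the quotient
$$P:=\Gamma\backslash(\Omega\times\PP(V))$$
is a compact complex manifold. We write $[m,v]$ for the class of $(m,v)$. Let
$I\in\Omega$ be the tuple of identity matrices. We regard $\PP(V)$ as a
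submanifold of $P$ via $v\mapsto[I,v]$.

Right multiplication gives an action of $\Gamma$ on $P$, namely
$\theta_\gamma[m,v]:=[m\gamma^{-1},v]$. It preserves $\PP(V)$, since
\begin{equation}\label{equ:theta}
\theta_\gamma[I,v]=[\gamma^{-1},v]=[I,\rho(\gamma)v].
\end{equation}
Each $c\in\Cent(\Sigma)$ also acts on $P$, by $[m,v]\mapsto[m,cv]$. Thus every
element of $\Sigma\cdot\Cent(\Sigma)$ extends from $\PP(V)$ to $P$. The next
proposition gives the converse.

\begin{Prop}\label{Prop:isotropy}
\leavevmode
\begin{enumerate}
\item Every holomorphic map $P\to D$ is constant.
\item If $\varphi\in\Aut(P)$ maps some point of $\PP(V)$ into $\PP(V)$, then it
preserves $\PP(V)$ and acts there as an element of $\Sigma\cdot\Cent(\Sigma)$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $Q:=(\PP^3)^s\times\PP(V)$ and $n:=\dim Q$. The complement of
$\Omega\times\PP(V)$ in $Q$ is a finite union of products of a limit set
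$\Lambda(\Gamma_i)$ with a manifold of real dimension $2n-4$. Its Hausdorff
dimension is less than $2n-3$, so Lemma~\ref{Lem:extension} applies.

(1) A holomorphic map $P\to D$ induces a rational map $Q\dashrightarrow D$, and
such a map is constant.

(2) Since $\Omega\times\PP(V)$ is the universal cover of $P$, the map $\varphi$
lifts to an automorphism $\Phi$ normalizing the deck group $\Gamma$, and $\Phi$
extends to $Q$. An automorphism of $Q$ can only permute factors of equal
dimension. As $\dim\PP(V)\ge4$, we have $\Phi=(\Phi',c)$, where $c\in\PGL(V)$ and
$\Phi'\in\Aut((\PP^3)^s)$ normalizes $\Gamma$.

The group $\Gamma_i$ consists of the elements of $\Gamma$ acting trivially on all
factors of $(\PP^3)^s$ but the $i$-th. These groups are pairwise non-isomorphic,
so $\Phi'$ does not permute the factors. Thus $\Phi'=(\Phi_1,\dots,\Phi_s)$, where
$\Phi_i\in\PGL_4(\C)$ normalizes $\Gamma_i$.

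Now $\Phi_i$ normalizes the Zariski closure of $\Gamma_i$, which is $\PGL_2(\C)$
acting by left multiplication. Every algebraic automorphism of this group is
inner, and its centralizer in $\PGL_4(\C)$ consists of the right multiplications.
Hence $\Phi_i(m)=a_imh_i$ with $a_i,h_i\in\PGL_2(\C)$. The element $a_i$
normalizes $\Gamma_i$, so $a_i\in\Gamma_i$. After composing $\Phi$ with a deck
transformation, we may assume that
$$\Phi(m,v)=(mh,cv),\qquad h\in\PGL_2(\C)^s,\quad c\in\PGL(V).$$
For $\gamma\in\Gamma$, the deck transformation $\Phi\gamma\Phi^{-1}$ acts on
$\Omega$ as $\gamma$, so it equals $\gamma$. This means that $c\in\Cent(\Sigma)$.

Finally, $\varphi[I,v]=[h,cv]$ lies in $\PP(V)$ only if $h\in\Gamma$. In that
case $\varphi[I,v]=[I,\rho(h)^{-1}cv]$ for every $v$.
\end{proof}

The following lemma will be used to remove the centralizer.

\begin{Lem}\label{Lem:centralizer}
Let $0\ne W\subsetneq V$, and let
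$\mathfrak n:=\mathrm{Hom}(V/W,W)\subset\mathrm{End}(V)$. Suppose that $\Sigma$
contains the class of $1+\nu$ for all $\nu$ in a spanning set of $\mathfrak n$.
Then every element of $\Cent(\Sigma)$ is represented by an element of
$1+\mathfrak n$.
\end{Lem}
\begin{proof}
Let $c\in\GL(V)$ represent an element of $\Cent(\Sigma)$. For $\nu$ in the
spanning set, $c(1+\nu)c^{-1}$ is a unipotent scalar multiple of $1+\nu$, so it
equals $1+\nu$. Hence $c$ commutes with all of $\mathfrak n$. That is,
$cw\otimes\ell=w\otimes(\ell\circ c)$ for all $w\in W$ and all linear forms
$\ell$ vanishing on $W$. So $c$ acts on $W$ and on $V/W$ by one and the same
scalar.
\end{proof}

\subsection{The associated families}
Let $\mathrm{Gr}$ be the Grassmannian of linear subspaces of $\PP(V)$ of a fixed
dimension, possibly zero.

\begin{Prop}\label{Prop:family}
Let $Y$ be a compact complex manifold and let $q:\widetilde Y\to Y$ be an
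unramified Galois covering with group $\Delta$. Let $\iota:\Delta\to\Gamma$ be a
homomorphism and let $\psi:\widetilde Y\to\mathrm{Gr}$ be a holomorphic map with
$$\psi(\delta z)=\rho(\iota(\delta))\,\psi(z),\qquad\forall\ \delta\in\Delta,\ z\in\widetilde Y.$$
Then there is a family $f:X\to Y$ with the following properties.
\begin{enumerate}
\item $X_{q(z)}\simeq X_{q(z')}$ if and only if
$\psi(z')\in\Sigma\cdot\Cent(\Sigma)\cdot\psi(z)$.
\item Suppose that $\widetilde\sigma\in\Aut(\widetilde Y)$ commutes with
$\Delta$, that $\gamma\in\Gamma$ commutes with $\iota(\Delta)$, and that
$\psi\circ\widetilde\sigma=\rho(\gamma)\circ\psi$. Then the automorphism of $Y$
induced by $\widetilde\sigma$ lies in $\B(X/Y)$.
\end{enumerate}
\end{Prop}
\begin{proof}
Put $d:=\dim P$. Let $\widetilde X$ be the blow-up of
$\widetilde Y\times P\times D^{d+2}$ along
$$\mathcal Z:=\{(z,x,o)\mid x\in\psi(z)\subseteq\PP(V)\subset P\}.$$
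Since $\mathcal Z$ is a projective bundle over $\widetilde Y$, the map
$\widetilde X\to\widetilde Y$ is a family, with fibre $P\langle\psi(z)\rangle$
over $z$. By (\ref{equ:theta}), the action
$\delta\mapsto(\delta,\theta_{\iota(\delta)},\mathrm{id})$ of $\Delta$ preserves
$\mathcal Z$, so it lifts to $\widetilde X$. We put
$X:=\Delta\backslash\widetilde X$.

Assertion (1) follows from Lemma~\ref{Lem:marking} and
Proposition~\ref{Prop:isotropy}. In (2), the automorphism
$(\widetilde\sigma,\theta_\gamma,\mathrm{id})$ preserves $\mathcal Z$ and
commutes with $\Delta$. It therefore lifts to $\widetilde X$ and descends to $X$.
\end{proof}

\section{Fibrations with a large group of liftable automorphisms}\label{Sec:large}
\subsection{Proof of Theorem~\ref{Thm:B}}\label{Sub:tori}
Let $\delta_1,\dots,\delta_{2g}$ be a basis of $\Delta$, and let $w_1,\dots,w_r$
generate the $R$-module $M$, with $r\ge2$. Put $W:=\C^r\times\C^{2g}$ and
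consider the surjective linear map
$$\ell:W\to\C^g,\qquad\ell(u,v):=\sum_iu_iw_i+\sum_jv_j\delta_j.$$
It satisfies $\ell(R^r\times\Z^{2g})=M+\Delta$. Put $V:=W\oplus\C$, so that
$\dim V\ge5$. We view $W$ as the standard affine chart of $\PP(V)$, and the
affine group of $W$ as a subgroup of $\PGL(V)$.

\medskip
{\bf The groups.} Let $S\ni1$ be a finite set generating the ring $R$. We take
$s=2g+1$ and make the following choices.
\begin{itemize}
\item For $1\le j\le2g$, the group $\Sigma_j$ changes only the coordinate $v_j$.
It is generated by $v_j\mapsto v_j+1$ and $v_j\mapsto-v_j$.
\item The group $\Sigma_s$ changes only $u$. It is generated by $u\mapsto-u$, the
translations by the basis vectors $e_i$, and the elementary matrices $1+xE_{ij}$
with $i\ne j$ and $x\in S$.
\end{itemize}
These groups centralize each other and preserve $R^r\times\Z^{2g}$.

The vectors whose translations lie in $\Sigma_s$ form a subgroup of $\C^r$ that
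contains the $e_i$. It is stable under the matrices $1+xE_{ij}$, hence under the
$xE_{ij}$, so it contains $R^r$.

By Lemma~\ref{Lem:centralizer}, an element of $\Cent(\Sigma)$ is a translation of
$W$. It commutes with $(u,v)\mapsto(-u,-v)$, which lies in $\Sigma$. So
$\Cent(\Sigma)$ is trivial.

\medskip
{\bf The family.} For $1\le j\le2g$ choose $\gamma_j\in\Gamma_j$ such that
$\rho(\gamma_j)$ is the translation $v_j\mapsto v_j+1$. These elements lie in
different factors of $\Gamma$, so $\iota(\delta_j):=\gamma_j$ defines a
homomorphism $\iota:\Delta\to\Gamma$. For $z\in\C^g$ let $\psi(z)$ be the closure
in $\PP(V)$ of the affine subspace $\ell^{-1}(z)$. Then
$\psi(z+\delta_j)=\rho(\gamma_j)\psi(z)$. Applying Proposition~\ref{Prop:family}
to $q:\C^g\to A$, we obtain a family $f:X\to A$.

\medskip
{\bf The liftable translations.} It suffices to prove the inclusions
$$(M+\Delta)/\Delta\ \subseteq\ \T(X/A)\ \subseteq\ \{a\mid X_a\simeq X_0\}
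\ \subseteq\ (M+\Delta)/\Delta.$$

For the first, let $t=\ell(u,0)\in M$ with $u\in R^r$. Choose
$\gamma\in\Gamma_s$ such that $\rho(\gamma)$ is the translation by $(u,0)$. Then
$\gamma$ commutes with $\iota(\Delta)$, and $\psi(z+t)=\rho(\gamma)\psi(z)$. By
Proposition~\ref{Prop:family}(2), the translation by $q(t)$ lifts to $X$.

The second inclusion is clear.

For the third, suppose that $X_{q(z)}\simeq X_0$. By
Proposition~\ref{Prop:family}(1), some $\beta\in\Sigma$ maps $\psi(0)$ onto
$\psi(z)$. Since $\beta$ is affine, it maps $\ell^{-1}(0)$ onto $\ell^{-1}(z)$.
Hence $z=\ell(\beta(0))$ lies in $\ell(R^r\times\Z^{2g})=M+\Delta$. \qed

\subsection{Proof of Theorem~\ref{Thm:C}}\label{Sub:linear}
A very ample power of the given line bundle yields an embedding
$Y\subseteq\PP(W)$ such that $G$ acts through a subgroup of $\PGL(W)$. Put
$V:=W\oplus\C^4$ and $s=1$. Let $\Sigma\subseteq\PGL(V)$ be generated by
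\begin{itemize}
\item the maps $\widetilde g\oplus\mathrm{id}$, where $\widetilde g\in\GL(W)$
runs through lifts of a finite generating set of $G$;
\item the maps $1+\nu$, where $\nu$ runs through a basis of
$\mathrm{Hom}(V/W,W)$.
\end{itemize}
Then $\Sigma$ preserves $\PP(W)$ and induces exactly $G$ on it. By
Lemma~\ref{Lem:centralizer}, $\Cent(\Sigma)$ fixes $\PP(W)$ pointwise.

Apply Proposition~\ref{Prop:family} with $\Delta$ trivial and with $\psi$ the
inclusion $Y\subseteq\PP(V)$. By part (1), $X_y\simeq X_{y'}$ if and only if
$y'\in G\cdot y$. By part (2), $G\subseteq\B(X/Y)$.

Conversely, let $\sigma\in\B(X/Y)$. Then $X_{\sigma(y)}\simeq X_y$ for all $y$.
So $Y$ is the union of the countably many analytic subsets
$\{y\mid\sigma(y)=g(y)\}$, $g\in G$. One of them equals $Y$, and $\sigma\in G$.
\qed

\subsection{Proof of Theorem~\ref{Thm:D}}\label{Sub:curves}
By Koebe's theorem there is a covering $q:O(\Delta)\to C$ whose group is a
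Schottky group $\Delta$. Pairing two more small discs inside a fundamental
domain, we obtain a Schottky group $G=\Delta*\Z$.

Let $W:=\C^2$, and define $V$ and $\Sigma$ from $G$ as in \S~\ref{Sub:linear}.
Since $\Delta$ is free, its inclusion into $G$ lifts through
$\Gamma\to\Sigma\to G$ to a homomorphism $\iota:\Delta\to\Gamma$. Apply
Proposition~\ref{Prop:family} with $\psi$ the inclusion
$O(\Delta)\subset\PP(W)\subset\PP(V)$. We obtain a family $f:X\to C$ such that
\begin{equation}\label{equ:orbit}
X_{q(z)}\simeq X_{q(z')}\iff z'\in G\cdot z.
\end{equation}

(1) The group $G$ acts freely on $O(G)\subseteq O(\Delta)$, and $\Delta$ has
infinite index in $G$. So $q(G\cdot z)$ is infinite for $z\in O(G)$, and all
fibres over this set are isomorphic.

(2) Suppose that an irreducible curve $\Theta\subset C\times C$, different from
the diagonal, contains uncountably many pairs with isomorphic fibres. By
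(\ref{equ:orbit}) there is $g\in G\setminus\Delta$ such that
\begin{equation}\label{equ:graph}
(q(z),q(gz))\in\Theta
\end{equation}
for uncountably many $z\in O(\Delta)\cap g^{-1}O(\Delta)$. This open set is
connected, because it contains the dense connected set $O(G)$. So
(\ref{equ:graph}) holds on all of it. In particular $\Theta$ dominates the first
factor.

Pick $\xi\in\Lambda(\Delta)$ and put $z_0:=g^{-1}\xi$. The reduced word of $z_0$
involves the additional generator of $G$, while the words of the points of
$\Lambda(\Delta)$ do not. Hence $z_0\in O(\Delta)$.

For any $b\in C$, the orbit $q^{-1}(b)$ accumulates at $\xi$. So there are points
$z_n\to z_0$ with $q(gz_n)=b$, and (\ref{equ:graph}) gives $(q(z_0),b)\in\Theta$
in the limit. Therefore $\Theta=\{q(z_0)\}\times C$, which does not dominate the
first factor. This is a contradiction. \qed

\end{document}
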